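\documentclass[11pt]{article}

\usepackage[a4paper,top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{rw}{Related works and motivations}
\newtheorem*{str}{Strategy of the proofs}
\newtheorem*{plan}{Plan of the paper}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\GL}{\widetilde{\mathrm{GL}}{}^+_2(\R)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
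\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ku}{Ku}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\ch}{ch}

\title{A short proof of Serre invariance for stability conditions on Kuznetsov components of Gushel--Mukai threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Pertusi and Robinett that the Serre functor, shifted by $-2$, fixes the Bayer--Lahoz--Macr\`i--Stellari stability conditions on the Kuznetsov component of a Gushel--Mukai threefold. The proof uses no mutations, no wall-crossing and no refinement of the classical Bogomolov inequality. It shows that a numerical stability condition on this category is fixed as soon as its heart has homological dimension at most $3$.
\end{abstract}

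\section{Introduction}

The autoequivalences of a triangulated category act on its space of Bridgeland stability conditions, and this action commutes with that of the universal cover $\GL$ of $\mathrm{GL}_2^+(\R)$ \cite[Lemma 8.2]{Bri}. A stability condition is called \emph{Serre-invariant} if the Serre functor preserves its $\GL$-orbit. For such a stability condition, Serre duality turns inequalities between phases into vanishings of Ext groups, which is the starting point for the study of moduli spaces of stable objects.

The derived category of a Gushel--Mukai (GM) threefold $X$ contains an exceptional pair of vector bundles, whose right orthogonal $\Ku(X)$ is the Kuznetsov component. Bayer, Lahoz, Macr\`i and Stellari \cite{BLMS} obtained stability conditions $\sigma(\alpha,\beta)$ on $\Ku(X)$ by tilting $\Coh(X)$ twice and intersecting the resulting heart with $\Ku(X)$. The purpose of this paper is to give a simple proof of the following theorem of Pertusi and Robinett.

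\begin{thm}[\cite{PR}, Theorem 1.1]\label{thm_main}
Let $X$ be a GM threefold, ordinary or special. Every stability condition $\sigma$ on $\Ku(X)$ in the $\GL$-orbit of some $\sigma(\alpha,\beta)$ satisfies
$$S_{\Ku(X)}[-2]\cdot\sigma=\sigma.$$
\end{thm}

\noindent In \cite{PR} the same equality is obtained for a larger family $\sigma(s,q)$, defined on three equivalent models of $\Ku(X)$. Our argument covers this family too (Theorem \ref{thm_sq}).

The proof also gives a criterion for arbitrary numerical stability conditions. We say that a heart $\cA$ has \emph{homological dimension at most $m$} if $\Hom(A,B[k])=0$ for all $A,B\in\cA$ and $k>m$.

\begin{thm}[Proposition \ref{prop_fixed}, Section \ref{sec_serre}]\label{thm_criterion}
Let $X$ be a GM threefold and $\sigma=(\cA,Z)$ a numerical stability condition on $\Ku(X)$. The following are equivalent:
\begin{enumerate}
\item[\rm(1)] $S_{\Ku(X)}[-2]\cdot\sigma=\sigma$;
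\item[\rm(2)] $\cA$ has homological dimension at most $2$;
\item[\rm(3)] $\cA$ has homological dimension at most $3$.
\end{enumerate}
\end{thm}

\begin{rw}
The only earlier proof of Theorem \ref{thm_main} known to us is the original one. Following the treatment of cubic threefolds by Pertusi and Yang \cite{PY}, it factors the inverse Serre functor into two mutations, a twist and a shift, and follows the heart and the central charge through each factor. This requires Li's strengthened Bogomolov inequality and his inequality for $\ch_3$ \cite{Li19}, the phase estimates of Li and Zhao \cite{LZ}, a characterization of the two exceptional bundles among tilt-semistable objects, and a comparison of the stability conditions attached to different parameters. None of these enters our proof of Theorem \ref{thm_main}. On the other hand, the method of \cite{PR} also gives Serre invariance for index one Fano threefolds of genus $8$, $10$ and $12$ \cite[Theorem 3.18]{PR}. We use the relation $S_{\Ku(X)}^2\cong[4]$ and do not treat those threefolds.

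Fan, Liu and Ma \cite[Theorem 1.2]{FLM} proved that Serre invariance is equivalent to condition (2) of Theorem \ref{thm_criterion}. Their argument takes the existence of a Serre-invariant stability condition from \cite{PR}. The advantage of condition (3) is that it can be checked in $\Db(X)$, without any knowledge of the objects of $\Ku(X)$. For Fano hypersurfaces, Serre-invariant stability conditions have recently been constructed by a different method, based on matrix factorizations \cite{Wu,ALT}.

Both of our tools have antecedents. Lemma \ref{lemma_rigid} is the sharpening of \cite[Lemma 6.4]{Bri} due to Collins and Polishchuk \cite[Proposition 4.2(a)]{CP}. Lemma \ref{lemma_vanishing} is a version for tilt stability of what is called Bayer's vanishing lemma in \cite{Li25}; for surfaces see \cite{LZ} and \cite[Section 7]{Moz}. Combining such a vanishing with Serre duality to kill higher Ext groups is the idea of \cite{LZ}, where the vanishing is obtained by moving the stability condition. We prove both lemmas in full, the second by a direct argument at fixed parameters. Our contribution is this argument, together with the observation that the two lemmas suffice for Theorem \ref{thm_main}.
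\end{rw}

\begin{str}
The functor $\tau=S_{\Ku(X)}[-2]$ is an involution and acts trivially on numerical classes. Thus $\sigma$ and $\tau\cdot\sigma$ have the same central charge, and to prove them equal it is enough to show that their hearts differ by at most one shift in each direction. By Serre duality on $\Ku(X)$, this is condition (3) above. By Serre duality on $X$, condition (3) for $\sigma(\alpha,\beta)$ reduces to the vanishing of $\Hom(T,F(-H))$, for $T$ and $F$ in the two halves of the torsion pair defining the second tilt. That vanishing follows from the signs of one linear function of the Chern character. We never have to compute $\tau$ on an object.
\end{str}

\begin{plan}
Section \ref{sec_prelim} fixes notation and states the results we quote. Theorem \ref{thm_main} is proved in Sections \ref{sec_proof}--\ref{sec_tau} and extended to the family $\sigma(s,q)$ in Section \ref{sec_Li}. Section \ref{sec_serre} completes the proof of Theorem \ref{thm_criterion}.
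\end{plan}

\section{Preliminaries on GM threefolds and stability conditions}\label{sec_prelim}

This section contains the definition of $\sigma(\alpha,\beta)$ and the two properties of $\Ku(X)$ that we need. The ground field is $\C$.

\subsection{Hearts and stability conditions}

Let $\cA$ be the heart of a bounded t-structure on a triangulated category $\cD$. There are no negative Ext groups between objects of $\cA$, and short exact sequences in $\cA$ correspond to triangles with all three vertices in $\cA$. We write a torsion pair in $\cA$ as $(\cT,\cF)$, with $\Hom(\cT,\cF)=0$. Then $\cT$ is closed under quotients, $\cF$ is closed under subobjects, and the extension closure $\langle\cF[1],\cT\rangle$ is again a heart, the \emph{tilt} of $\cA$ \cite{HRS}.

A homomorphism $Z\colon K(\cD)\to\C$ is a \emph{stability function} on $\cA$ if it maps the nonzero objects of $\cA$ into $\{\Im z>0\}\cup\R_{<0}$. It is a \emph{weak} stability function if the value $0$ is also allowed. A (weak) stability condition is a pair $(\cA,Z)$ of this kind with the Harder--Narasimhan and support properties; see \cite[Section 2]{BLMS}. An autoequivalence $\Phi$ acts by $\Phi\cdot(\cA,Z)=(\Phi(\cA),Z\circ\Phi_*^{-1})$.

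\subsection{GM threefolds and Kuznetsov components}\label{sec_GM}

A GM threefold is a smooth Fano threefold $X$ whose Picard group is generated by $H=-K_X$, with $H^3=10$. It has a natural map to $\mathrm{Gr}(2,5)$, along which the tautological subbundle pulls back to a rank $2$ bundle $\cU_X$ with $c_1(\cU_X)=-H$. As in \cite{Kuz,BLMS}, we define $\Ku(X)$ by the semiorthogonal decomposition
$$\Db(X)=\langle\Ku(X),\cU_X,\cO_X\rangle.$$
Since $H^0(\cU_X)=0$, the bundle $\cU_X$ is slope stable. Throughout the paper we put
$$\tau:=S_{\Ku(X)}[-2].$$
We quote the following two facts, which are also used in \cite{PR}.
\begin{itemize}
\item The functor $\tau$ is an involution: $\tau^2\cong\mathrm{id}$ \cite[Proposition 2.6]{KP}.
\item The Euler form $\chi$ of $\Ku(X)$ is symmetric. Indeed, the numerical Grothendieck group $\cN(\Ku(X))=K(\Ku(X))/\ker\chi$ has a basis in which $\chi$ has matrix $\left(\begin{smallmatrix}-2&-3\\-3&-5\end{smallmatrix}\right)$; see \cite[Proposition 3.9]{Kuz} and its proof.
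\end{itemize}

A stability condition on $\Ku(X)$ is \emph{numerical} if its central charge factors through $\cN(\Ku(X))$. This holds whenever the central charge is a linear combination of the functions $H^{3-i}\ch_i$. To see this, let $v\in K(\Ku(X))$ lie in $\ker\chi$. Since $\chi(\cU_X,v)=\chi(\cO_X,v)=0$, we have $\chi(E,v)=0$ for all $E\in\Db(X)$. So the Hilbert polynomial of $v$ is zero, and all $H^{3-i}\ch_i(v)$ vanish by Riemann--Roch.

\subsection{Stability conditions on $\Ku(X)$}\label{sec_BLMS}

Fix $\alpha>0$ and $\beta\in\R$, and let $\ch^\beta=e^{-\beta H}\ch$. We use the following additive functions on $\Db(X)$:
\begin{equation}\label{eq_rdn}
r=H^3\ch_0,\qquad d=H^2\ch_1^\beta,\qquad n=H\ch_2^\beta-\tfrac12\alpha^2r.
\end{equation}
The slope of a sheaf is $\mu_H=H^2\ch_1/r$, and torsion sheaves have slope $+\infty$. In positive rank we have $d=(\mu_H-\beta)r$. The classical Bogomolov inequality says that a slope semistable torsion-free sheaf $G$ satisfies
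\begin{equation}\label{eq_BG}
2r(G)\cdot H\ch_2^\beta(G)\le d(G)^2;
\end{equation}
see \cite[Example 2.8]{BLMS}, noting that the difference of the two sides does not depend on $\beta$.

The first tilt $\Coh^\beta(X)$ consists of the complexes $E$ with cohomology in degrees $-1$ and $0$ such that all Harder--Narasimhan slopes of $\cH^{-1}(E)$ are $\le\beta$ and all those of $\cH^0(E)$ are $>\beta$. Together with $Z_{\alpha,\beta}=-n+\sqrt{-1}\,d$, it forms a weak stability condition \cite[Proposition 2.12]{BLMS}. The corresponding slope $\mu_{\alpha,\beta}$ is $n/d$ if $d>0$, and $+\infty$ if $d=0$.

Given $\mu\in\R$, let $\cT$ and $\cF$ be the extension closures of the semistable objects of $\Coh^\beta(X)$ with $\mu_{\alpha,\beta}>\mu$ and with $\mu_{\alpha,\beta}\le\mu$, respectively. They form a torsion pair, and the second tilt is
$$\Coh^\mu_{\alpha,\beta}(X)=\langle\cF[1],\cT\rangle.$$
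An object of $\Coh^\beta(X)$ with $d=0$ has $n\ge0$. Summing over semistable factors, we therefore get
\begin{equation}\label{eq_TF}
\begin{aligned}
d(T)&\ge0, & n(T)&\ge\mu\, d(T) &&\text{for } T\in\cT,\\
d(F)&>0, & n(F)&\le\mu\, d(F) &&\text{for } 0\ne F\in\cF.
\end{aligned}
\end{equation}
Let $u$ be the complex number with $|u|=1$, $\Im u>0$ and $-\Re u/\Im u=\mu$.

\begin{thm}[\cite{BLMS}, Theorem 6.9]
Suppose that $\alpha$ and $\beta+1$ are positive and sufficiently small, and that $\mu_{\alpha,\beta}(\cO_X(-H)[1])<\mu<\mu_{\alpha,\beta}(\cU_X)$. Then
$$\sigma(\alpha,\beta):=\bigl(\Coh^\mu_{\alpha,\beta}(X)\cap\Ku(X),\ u^{-1}Z_{\alpha,\beta}\bigr)$$
is a stability condition on $\Ku(X)$.
\end{thm}

The parameter $\mu$ is customarily omitted from the notation; our proof applies to each choice of it. All we use about the parameters is that
\begin{equation}\label{eq_range}
\alpha>0,\qquad -1<\beta<-\tfrac12,\qquad \mu_{\alpha,\beta}(\cO_X(-H)[1])\le\mu\le\mu_{\alpha,\beta}(\cU_X).
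\end{equation}

\section{Action of the Serre functor on the induced stability conditions}

In Section \ref{sec_proof} we split Theorem \ref{thm_main} into a statement about $\Db(X)$ and a statement about $\Ku(X)$. These are proved, independently of each other, in Sections \ref{sec_twist} and \ref{sec_tau}. Section \ref{sec_Li} is not needed for Theorem \ref{thm_main}.

\subsection{Proof of Theorem \ref{thm_main}}\label{sec_proof}

\begin{prop}\label{prop_dim}
If $\alpha,\beta,\mu$ satisfy \eqref{eq_range}, then $\Coh^\mu_{\alpha,\beta}(X)$ has homological dimension at most $3$.
\end{prop}

\begin{prop}\label{prop_fixed}
Let $\sigma=(\cA,Z)$ be a numerical stability condition on $\Ku(X)$. If $\cA$ has homological dimension at most $3$, then $\tau\cdot\sigma=\sigma$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The stability condition $\sigma(\alpha,\beta)$ is numerical by Section \ref{sec_GM}, and its heart is a full subcategory of $\Coh^\mu_{\alpha,\beta}(X)$. By the two propositions it is fixed by $\tau$. As $\tau$ commutes with the action of $\GL$, it fixes every point of the orbit.
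\end{proof}

\subsection{The tilted hearts and the twist by $\cO_X(-H)$}\label{sec_twist}

Here we prove Proposition \ref{prop_dim}. The Bogomolov inequality and the conditions \eqref{eq_range} enter only through the next lemma.

\begin{lemma}\label{lemma_half}
\begin{enumerate}
\item[\rm(a)] If $G\ne0$ is a slope semistable torsion-free sheaf with $|\mu_H(G)-\beta|\le1$, then $n(G)<\frac12|d(G)|$.
\item[\rm(b)] We have $-\frac12<\mu<\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) we have $|d(G)|\le r(G)$, so \eqref{eq_BG} gives
$$n(G)<H\ch_2^\beta(G)\le\frac{d(G)^2}{2r(G)}\le\frac12|d(G)|.$$
Part (a) applies to $\cO_X(-H)$, which has $d<0$, and to $\cU_X$, which has $d>0$. It gives $\mu_{\alpha,\beta}(\cO_X(-H)[1])>-\frac12$ and $\mu_{\alpha,\beta}(\cU_X)<\frac12$, and (b) follows from \eqref{eq_range}.
\end{proof}

We compare the two hearts
$$\cB:=\Coh^\beta(X),\qquad \cB':=\Coh^{\beta-1}(X)=\cB\otimes\cO_X(-H).$$
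Let $\cM=\cB\cap\cB'$, and let $\cG$ be the category of torsion-free sheaves whose Harder--Narasimhan slopes all lie in $(\beta-1,\beta]$. Thus $\cG\subset\cB'$ and $\cG[1]\subset\cB$. Any $E\in\cB$ and $E'\in\cB'$ sit in triangles
\begin{equation}\label{eq_triangles}
G[1]\to E\to M,\qquad M'\to E'\to G',\qquad\text{with } G,G'\in\cG,\quad M,M'\in\cM.
\end{equation}
Namely, $G$ is the subsheaf of $\cH^{-1}(E)$ formed by the Harder--Narasimhan factors of slope $>\beta-1$, and $G'$ is the quotient of $\cH^0(E')$ formed by those of slope $\le\beta$. We have $\Hom(\cM,\cG)=0$, because $\cM\subset\cB$ and $\cG\subset\cB[-1]$. By the second triangle, $(\cM,\cG)$ is therefore a torsion pair in $\cB'$.

\begin{lemma}\label{lemma_vanishing}
For all $T\in\cT$ and $F\in\cF$ we have $\Hom(T,F(-H))=0$.
\end{lemma}

\begin{proof}
\textbf{Step 1: a linear function.} For every $E\in\Db(X)$ we have $d(E(H))=d(E)+r(E)$ and $n(E(H))=n(E)+d(E)+\frac12r(E)$. Hence we can set
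$$\ell(E):=n(E)+\tfrac12d(E)=n(E(H))-\tfrac12d(E(H)).$$
This function has the following signs:
\begin{equation}\label{eq_signs}
\ell(J)\ge0\ \text{ if } J\in\cT,\qquad \ell(I)<0\ \text{ if } 0\ne I(H)\in\cF,\qquad \ell(G)\le0\ \text{ if } G\in\cG.
\end{equation}
Indeed, \eqref{eq_TF} and Lemma \ref{lemma_half}(b) give $\ell(J)\ge(\mu+\frac12)d(J)\ge0$ and $\ell(I)\le(\mu-\frac12)d(I(H))<0$. Each semistable factor of $G$ has $d\le0$, and so has $\ell=n-\frac12|d|<0$ by Lemma \ref{lemma_half}(a).

\smallskip
\textbf{Step 2: the vanishing.} Suppose that $f\colon T\to F(-H)$ is nonzero. The first triangle of \eqref{eq_triangles} for $E=T$ is a short exact sequence in $\cB$, so its last term $M$ lies in $\cT$. Since $\cG\subset\cB'$ and $F(-H)\in\cB'$, we have $\Hom(\cG[1],F(-H))=0$, and $f$ factors through $M$. Replacing $T$ by $M$, we may assume that $T\in\cM$.

Now $f$ is a morphism in the abelian category $\cB'$. Let $K$ be its kernel and $I\ne0$ its image. Then $I(H)$ is a subobject of $F$ in $\cB$, so $I(H)\in\cF$. By \eqref{eq_triangles} there is a subobject $M'\subset K$ in $\cB'$ with $M'\in\cM$ and $G:=K/M'\in\cG$. Putting $J:=T/M'$, we get an exact sequence in $\cB'$
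$$0\to G\to J\to I\to0.$$
The torsion class $\cM$ is closed under quotients in $\cB'$, so $J\in\cM$. The triangle $M'\to T\to J$ thus has all its vertices in $\cB$. This makes $J$ a quotient of $T$ in $\cB$ as well, so $J\in\cT$. By \eqref{eq_signs},
$$0\le\ell(J)=\ell(G)+\ell(I)<0,$$
which is absurd.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_dim}]
Let $k\ge4$. It is enough to prove $\Hom(A,B[k])=0$ when each of $A$ and $B$ lies in $\cT$ or in $\cF[1]$. Accordingly, write $A=A_0[a]$ and $B=B_0[b]$ with $A_0,B_0\in\cB$ and $a,b\in\{0,1\}$. Serre duality on $X$ gives
$$\Hom(A,B[k])^\vee\cong\Hom(B_0,A_0(-H)[j]),\qquad j=3-k+a-b\le0.$$
The object $A_0(-H)$ lies in $\cB'$, and $B_0\in\langle\cB'[1],\cB'\rangle$ by \eqref{eq_triangles}. So the group vanishes if $j<0$. If $j=0$, then $a=1$ and $b=0$. In that case $A_0\in\cF$ and $B_0\in\cT$, and Lemma \ref{lemma_vanishing} applies.
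\end{proof}

\subsection{Hearts on $\Ku(X)$ and action of $\tau$}\label{sec_tau}

We turn to Proposition \ref{prop_fixed}. It rests on the following lemma of Collins and Polishchuk, whose short proof we include.

\begin{lemma}[cf.\ \cite{CP}, Proposition 4.2(a)]\label{lemma_rigid}
Let $\cA_1,\cA_2$ be hearts of bounded t-structures on a triangulated category $\cD$, and let $Z\colon K(\cD)\to\C$ be a stability function on both. If
$$\Hom(\cA_1,\cA_2[j])=\Hom(\cA_2,\cA_1[j])=0\qquad\text{for all } j\le-2,$$
then $\cA_1=\cA_2$.
\end{lemma}

\begin{proof}
Let $(\cD_i^{\le0},\cD_i^{\ge0})$ be the t-structure with heart $\cA_i$. Take $0\ne E\in\cA_2$, and let $E^p$ and $E^q$ be its lowest and highest nonzero cohomology objects with respect to $\cA_1$, in degrees $p$ and $q$. The truncation maps $E^p[-p]\to E$ and $E\to E^q[-q]$ are nonzero, so the hypothesis forces $p\ge-1$ and $q\le1$. Thus $\cA_2\subset\cD_1^{[-1,1]}$. By symmetry $\cA_1\subset\cD_2^{[-1,1]}$, and hence
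$$\cD_1^{\ge1}\subset\cD_2^{\ge0},\qquad \cD_1^{\le-1}\subset\cD_2^{\le0}.$$

Let $A\in\cA_1$ be the cohomology object of $E$ in degree $-1$. Truncation gives a triangle
$$E'[-1]\to A[1]\to E,\qquad E'\in\cD_1^{\ge0}.$$
Its outer terms lie in $\cD_2^{\ge0}$, hence so does $A[1]$. Also $A[1]\in\cD_1^{\le-1}\subset\cD_2^{\le0}$. Therefore $A\in\cA_1$ and $A[1]\in\cA_2$. The numbers $Z(A)$ and $-Z(A)$ cannot both lie in $\{\Im z>0\}\cup\R_{<0}$, so $A=0$.

We have shown that $\cA_2\subset\cD_1^{\ge0}$, and thus $\cD_2^{\ge0}\subset\cD_1^{\ge0}$. The opposite inclusion holds by symmetry, so the two t-structures agree.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_fixed}]
For $E,F\in\Ku(X)$, Serre duality and the symmetry of $\chi$ give $\chi(F,\tau E)=\chi(E,F)=\chi(F,E)$. So $\tau$ acts trivially on $\cN(\Ku(X))$, and $\tau\cdot\sigma=(\tau(\cA),Z)$. In particular, $Z$ is a stability function on both $\cA$ and $\tau(\cA)$.

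Let $A,B\in\cA$ and $j\le-2$. Using $\tau^2\cong\mathrm{id}$ and then Serre duality on $\Ku(X)$, we find
$$\Hom(\tau A,B[j])\cong\Hom(A,\tau B[j])\cong\Hom(B,A[2-j])^\vee=0,$$
because $2-j\ge4$. Lemma \ref{lemma_rigid} now gives $\tau(\cA)=\cA$.
\end{proof}

This completes the proof of Theorem \ref{thm_main}.

\subsection{Extension to stability conditions over Li's boundary}\label{sec_Li}

The family $\sigma(s,q)$ of \cite{PR} arises by allowing $\alpha^2$ to be slightly negative. Its definition relies on Li's inequality, which we state first. For $x\in\R$ put
$$\delta(x)=\min\bigl\{\sqrt{3/20},\ \mathrm{dist}(x,\Z)\bigr\},$$
and let $R_{3/20}=\{(s,q)\in\R^2: 2q-s^2>-\delta(s)^2\}$. By \cite[Theorem 0.3]{Li19}, if $G$ is a slope stable torsion-free sheaf on $X$, then the point $(\mu_H(G),H\ch_2(G)/r(G))$ lies outside $R_{3/20}$. Equivalently,
\begin{equation}\label{eq_Li}
2H\ch_2^\beta(G)\le\bigl((\mu_H(G)-\beta)^2-\delta(\mu_H(G))^2\bigr)\,r(G).
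\end{equation}
Summing over Jordan--H\"older factors extends \eqref{eq_Li} to slope semistable torsion-free sheaves.

For $(s,q)\in R_{3/20}$, set $\beta=s$ and replace $\alpha^2$ by the real number $2q-s^2$ in \eqref{eq_rdn}. The weak stability condition used in \cite{PR} has heart $\Coh^s(X)$ and central charge $-(n+sd)+\sqrt{-1}\,d$. Its slope is $n/d+s$, and we subtract the constant $s$ from all slopes. Then $\cT$ and $\cF$ are defined as in Section \ref{sec_BLMS} and satisfy \eqref{eq_TF}.

The stability condition $\sigma(s,q)$ is obtained by restricting the heart $\langle\cF[1],\cT\rangle$ and the rotated central charge to one of the following three equivalent categories \cite[Proposition 3.2]{PR}:
$$
\begin{array}{l|cc}
 & E_- & E_+\\ \hline
\Ku(X)_1=\langle\cU_X,\cO_X\rangle^\perp & \cO_X(-H) & \cU_X\\
\Ku(X)_2=\langle\cO_X,\cU_X^\vee\rangle^\perp & \cU_X & \cO_X\\
\Ku(X)_3=\langle\cU_X^\vee,\cO_X(H)\rangle^\perp & \cO_X & \cU_X^\vee
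\end{array}
$$
With $E_\pm$ as in the table, the parameters allowed there satisfy
\begin{equation}\label{eq_range2}
\mu_H(E_-)<s<\mu_H(E_+),\qquad \frac{n(E_-)}{d(E_-)}\le\mu<\frac{n(E_+)}{d(E_+)}.
\end{equation}

\begin{thm}[cf.\ \cite{PR}, Corollaries 3.17 and 4.3]\label{thm_sq}
For $i=1,2,3$, every stability condition $\sigma(s,q)$ on $\Ku(X)_i$ is fixed by $S_{\Ku(X)_i}[-2]$, and so is every point of its $\GL$-orbit.
\end{thm}

\begin{proof}
The stability condition $\sigma(s,q)$ is numerical by the argument of Section \ref{sec_GM}, and Proposition \ref{prop_fixed} holds for $\Ku(X)_i\simeq\Ku(X)$. The proof of Theorem \ref{thm_main} therefore applies once we have checked Lemma \ref{lemma_half} for the present parameters.

Let $G$ be as in part (a) of that lemma, and put $x=\mu_H(G)$ and $t=|x-s|\le1$. We claim that
$$\delta(s)^2-\delta(x)^2\le t(1-t).$$
This is clear unless $e:=\delta(s)-\delta(x)$ is positive. As $\delta$ is $1$-Lipschitz and $1$-periodic, we have $e\le\min\{t,1-t\}$. As $\delta\le\frac12$, for $e>0$ we get $\delta(s)^2-\delta(x)^2=e(2\delta(s)-e)\le e(1-e)\le t(1-t)$, which proves the claim. Now \eqref{eq_Li} and the condition $(s,q)\in R_{3/20}$ give
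$$\frac{2n(G)}{r(G)}\le t^2-\delta(x)^2-(2q-s^2)<t^2-\delta(x)^2+\delta(s)^2\le t=\frac{|d(G)|}{r(G)}.$$
This is part (a). By \eqref{eq_range2} it applies to the slope stable bundles $E_\pm$, for which $d(E_-)<0<d(E_+)$. It yields $n(E_-)/d(E_-)>-\frac12$ and $n(E_+)/d(E_+)<\frac12$, and part (b) follows.
\end{proof}

\section{Serre-invariant stability conditions and homological dimension}\label{sec_serre}

We finish with the criterion stated in the introduction and with the application to fourfolds.

\begin{proof}[Proof of Theorem \ref{thm_criterion}]
Assume (1), so that $\tau(\cA)=\cA$. For $A,B\in\cA$ and $k\ge3$, the group $\Hom(A,B[k])$ is dual to $\Hom(B,\tau A[2-k])$. This is a negative Ext group between objects of $\cA$, so it vanishes and (2) holds. Clearly (2) implies (3), and (3) implies (1) by Proposition \ref{prop_fixed}.
\end{proof}

\begin{rmk}
The proof of Theorem \ref{thm_criterion} uses only that the square of the Serre functor is $[4]$ and that the Euler form is symmetric. It therefore applies also to the Kuznetsov component of a quartic double solid, for which both properties are recalled in \cite[Section 2]{FLM}.
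\end{rmk}

\begin{rmk}
Let $Y$ be a special GM fourfold whose branch divisor is the ordinary GM threefold $X$. By \cite[Corollary 1.3]{KP17}, $\Ku(Y)$ is the equivariant category of $\Ku(X)$ for an action of $\Z/2\Z$, and this action is generated by $\tau$. The construction of stability conditions on $\Ku(Y)$ in \cite[Corollary 4.3]{PR} starts from the equality $\tau\cdot\sigma=\sigma$, which Theorems \ref{thm_main} and \ref{thm_sq} supply directly.
\end{rmk}

\end{document}
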